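\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Finite worlds}
\vskip 2mm
{\Large\bf and the undecidability of a final theory}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\vskip 1cm
\end{center}

\begin{abstract}
I ask whether a discrete and finite world would allow us to recognize a final
theory, a possibility left open by Kiefer. I call a quantum theory final if a
finite table of its predictions leaves no room for an inequivalent rival. I
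prove that finality is undecidable even for two sites with a fixed number of
states and of measurements, and even if only finite rivals are admitted. The
problem is then $\Pi_1$-complete. It is $\Pi_2$-complete if infinite rivals are
admitted, and $\Pi_3$-complete if finality among finite rivals is required to
survive experimental error. All this follows from a complete description of the
sets of couplings at which a one-parameter family of such theories can be final.
\end{abstract}
\end{titlepage}

\noindent Was mich eigentlich interessiert, ist, ob Gott die Welt h\"atte
anders machen k\"onnen. (Einstein to Ernst Straus, in \textsc{Seelig}~1956)

\vskip 3mm
\noindent English translation: What really interests me is whether God could
have made the world differently.

\section{The search for a final theory}

In 1986, Robert Geroch and James Hartle asked whether the predictions of a
physical theory can always be calculated. They were led to the following
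suspicion (\textsc{Geroch} and \textsc{Hartle}~1986):
\begin{quote}
Yet quantum gravity does seem to be a serious candidate for a physical theory
for whose application there is no algorithm.
\end{quote}
Several physical questions have since been placed beyond the reach of
algorithms, among them the existence of a spectral gap (\textsc{Cubitt}
{\em et al.}~2015) and the breaking of supersymmetry
(\textsc{Tachikawa}~2023). Claus Kiefer has turned this kind of question on the
theory itself (\textsc{Kiefer}~2023). Following \textsc{Weinberg} (1993), he
regards a theory as final if no deeper one lies beneath it, and he adds that it
ought to be rigid under small changes. He concludes that finality is
undecidable unless space-time is discrete and the number of degrees of freedom
is finite.\footnote{Other arguments against an algorithmic theory of everything
can be found in \textsc{Lloyd} (2013), \textsc{Ben-Ya'acov} (2019), and
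\textsc{Faizal} {\em et al.} (2025).} His argument is informal and appeals to
the continuum hypothesis. I shall give finality a precise meaning, prove the
undecidability, remove the exception for finite worlds, and determine the exact
degree of the problem.

Consider a world of two sites, at each of which one can ask $N$ yes-or-no
questions. A {\em theory} of this world consists of a Hilbert space, a unit
vector $\psi$, and operators $0\le P_x\le1$ and $0\le Q_x\le 1$ for
$x=1,\dots,N$. Locality demands $P_xQ_y=Q_yP_x$. The theory is {\em finite} if
its Hilbert space has finite dimension. Its {\em table} is the finite list of
probabilities
\[
\langle P_x\rangle,\qquad \langle Q_y\rangle,\qquad \langle P_xQ_y\rangle ,
\]
which stands for the experiments done so far. Its {\em moments} are the
expectation values $\langle w\rangle$ of all words $w$ in the $P_x$ and $Q_y$.
By the Gelfand--Naimark--Segal (GNS) construction, two theories have the same
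moments exactly if they are unitarily equivalent on the subspaces that the
observables generate from $\psi$. They then differ only by idle degrees of
freedom. I call a theory $T$
\begin{itemize}
\item {\em final} if every theory with the table of $T$ has the moments of $T$;
\item {\em finitely final} if every finite theory with the table of $T$ has the
moments of $T$;
\item {\em rigid} if, for every word $w$ and every $\varepsilon>0$, there is a
$\delta>0$ such that every finite theory whose table is within $\delta$ of that
of $T$ gives $\langle w\rangle$ within $\varepsilon$ of its value in $T$.
\end{itemize}
The second notion is the appropriate one if the world is known to be finite.
The third takes into account that a table is never measured exactly.

Moments are bounded, and a pointwise limit of the moments of theories again
belongs to a theory, by the GNS construction. Passing to subsequences therefore
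gives the following criterion.
\begin{itemize}
\item[$(*)$] $T$ fails to be rigid if and only if some theory has the table of
$T$ but different moments, and these moments are limits of moments of finite
theories.
\end{itemize}
In particular, final implies rigid, and rigid implies finitely final.

I have borrowed these notions from quantum information theory, where the
determination of a system by its statistics is called self-testing
(\textsc{Mayers} and \textsc{Yao}~2004). They are the operator-algebraic forms
of commuting-operator, ordinary, and robust self-testing (\textsc{Paddock}
{\em et al.}~2024, \textsc{Zhao}~2024, \textsc{Kar}~2025).

Much is known about whether a prescribed behaviour has {\em any} quantum
explanation. This is undecidable (\textsc{Slofstra}~2019, \textsc{Ji}
{\em et al.}~2020), and its degree is known for perfect play in nonlocal games
(\textsc{Mousavi} {\em et al.}~2022, \textsc{Douglas} and
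\textsc{Mghirbi}~2026). For the commuting-operator and approximately finite
models, it stays undecidable when the numbers of measurements and outcomes are
fixed (\textsc{Fu} {\em et al.}~2021). In our problem an explanation is already
at hand, and the issue is its uniqueness.

The closest earlier work is that of \textsc{Chen} and \textsc{Zhao} (2026).
They attach to a finitely presented $C^*$-algebra a table whose explanations
correspond to the traces of the algebra, and they use it to show that a
self-test need not be robust. If the size of the theory is allowed to grow,
bare undecidability can be obtained by applying their construction to group
presentations and invoking, for example, \textsc{Bridson} and \textsc{Wilton}
(2015). I know of no earlier proof in which the size is fixed, and of no
earlier determination of the degrees of the three problems.

My candidates have a fixed size. A {\em one-parameter family} is given by
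numbers $d,N$ and vectors $v_1(t),\dots,v_N(t)\in\Z[t]^d$, none of which
vanishes at any $t\in\N=\{0,1,\dots\}$. Let $p_x$ be the orthogonal projection
onto $v_x(n)$. The theory $T(n)$ with {\em coupling} $n\in\N$ lives on
$\mathbb C^d\otimes\mathbb C^d$ and has
\[
\psi=d^{-1/2}\sum_a\ket a\ket a,\qquad P_x=p_x\otimes1,\qquad Q_x=1\otimes p_x .
\]
Thus $\langle P_xQ_y\rangle=\tr(p_xp_y)$, where $\tr$ is the normalized trace.
Every moment of $T(n)$ is a rational number that can be calculated from $n$ and
the word.

Undecidability is graded by the arithmetical hierarchy (\textsc{Soare}~1987). A
set of natural numbers is $\Pi_j$ if it can be defined by $j$ alternating
quantifiers, beginning with ``for all'', in front of a decidable condition. Its
complement is then $\Sigma_j$. It is {\em complete} if every set of its class
is computably reducible to it. We shall find a single family in which finite
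finality, finality, and rigidity are complete for $\Pi_1$, $\Pi_2$, and
$\Pi_3$. The next section translates arithmetic into operator equations, the
third turns their solutions into rivals, and the last states and proves the
full result.

\section{Arithmetic and operators}

By a {\em tracial algebra} I mean a non-zero von Neumann algebra $\cM$ with
separable predual and a faithful normal tracial state $\tau$. It is
{\em embeddable} if it embeds, preserving the trace, in a tracial ultraproduct
of matrix algebras. Finite-dimensional algebras and the hyperfinite II$_1$
factor are embeddable. Embeddability passes to subalgebras, to tensor products,
and to corners $e\cM e$, where $e$ is a non-zero projection.

A {\em system} is a finite list of polynomial equations in finitely many
non-commuting variables and their adjoints, with coefficients in $\Z[t]$. A
{\em solution} at $t=n$ is a solution by elements of some tracial algebra. No
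bound is imposed on their norms. I call the solution finite-dimensional or
embeddable if the algebra is. The aim of this section is the following operator
version of Hilbert's tenth problem.

\begin{proposition}\label{P1}
Let $C_1\subseteq C_3\subseteq C_2\subseteq\N$, where $C_j$ is $\Sigma_j$.
There is one system which, at $t=n$, has a finite-dimensional solution exactly
if $n\in C_1$, an embeddable solution exactly if $n\in C_3$, and a solution
exactly if $n\in C_2$.
\end{proposition}

I shall use the theorem of Davis, Putnam, Robinson, and Matiyasevich (DPRM):
every $\Sigma_1$ relation between natural numbers can be written as the
solvability in natural numbers of a polynomial equation with integer
coefficients (\textsc{Matiyasevich}~1993). Its unknowns will be represented by
number operators, an idea that occurs, for a different purpose, in
\textsc{Kieu} (2001). To declare $L=L^*$ an {\em integer variable} means to add
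two variables $A=A^*$ and $S$ of its own, called its {\em ladder}, which
commute with $L$ and obey
\begin{equation}\label{ladder}
AS=S(A+1),\qquad (1-SS^*)A=0,\qquad (1-S^*S)(A-L)=0 .
\end{equation}

\begin{lemma}\label{L1}
In every solution of \eqref{ladder}, the spectra of $L$ and $A$ are finite
subsets of $\N$. If $L$ is a number $\ell$, then $\cM=M_{\ell+1}(\cN)$ for a
corner $\cN$, with
\begin{equation}\label{standard}
A=\sum_{k=0}^{\ell}k\ket k\bra k,\qquad
S=\sum_{k=0}^{\ell-1}\ket{k+1}\bra k .
\end{equation}
Conversely, every self-adjoint $L\in\cM$ with spectrum in $\N$ acquires a
ladder after tensoring $\cM$ with a matrix algebra.
\end{lemma}

\begin{proof}
Let $(\ell,\alpha)$ lie in the joint spectrum of $(L,A)$, with approximate unit
eigenvectors $\xi_j$. If $\alpha\ne\ell$, the third equation gives
$\|S\xi_j\|\to1$, and the first shows that $(\ell,\alpha+1)$ lies in the joint
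spectrum. If $\alpha\ne0$, the second equation gives $\|S^*\xi_j\|\to1$, and
$(\ell,\alpha-1)$ lies in it. Since $A$ is bounded, both chains must end. Hence
$\alpha$ and $\ell-\alpha$ are natural numbers, and the bounded spectra of $L$
and $A$ are finite.

If $L=\ell$, the same equations show that $S$ maps the eigenspace $A=k$
unitarily onto the eigenspace $A=k+1$ for $k<\ell$ and annihilates the last
one. This gives \eqref{standard}. For the converse, choose a matrix size
divisible by $\ell+1$ for every eigenvalue $\ell$ of $L$, and use a direct sum
of copies of \eqref{standard} on the corresponding eigenspace.
\end{proof}

Ladders can thus be supplied at the end of any construction. Moreover, an
integer variable that commutes with all other variables may be taken to be a
number, since we can pass to the corner of one of its eigenprojections.

\begin{lemma}\label{L2}
For every $\Sigma_1$ set $C_1$ there is a system that has a finite-dimensional
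solution if $n\in C_1$ and no solution otherwise.
\end{lemma}

\begin{proof}
By DPRM, $n\in C_1$ exactly if a certain equation $\Delta(n,z_1,\dots,z_r)=0$
is solvable in $\N$. Impose $\Delta(t,Z_1,\dots,Z_r)=0$ on commuting integer
variables $Z_i$. A joint eigenvalue solves the Diophantine equation, and a
solution of that equation gives scalar $Z_i$.
\end{proof}

The next level requires a universal quantifier, so one bounded operator must
run through {\em all} integers. An infinite ladder with rungs of equal size is
excluded by the finite trace. It becomes possible if each rung has half the
trace of the one before.\footnote{The relations used for this are of the kind
familiar from Leavitt and Cuntz algebras.}

\begin{lemma}\label{L3}
For every $\Sigma_2$ set $C_2$ there is a system that never has a
finite-dimensional solution, has an embeddable solution if $n\in C_2$, and has
no solution otherwise.
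\end{lemma}

\begin{proof}
By DPRM there is a polynomial $\Gamma$ with integer coefficients such that
$n\in C_2$ exactly if, for some $m\in\N$,
\begin{equation}\label{gamma}
\Gamma(n,m,k_1,\dots,k_r)\ne0\quad\text{for all integers }k_1,\dots,k_r\ge1 .
\end{equation}
Here $r\ge1$. Choose $q$ so large that
$\tilde\Gamma(t,m,w)=(w_1\cdots w_r)^q\,\Gamma(t,m,1/w_1,\dots,1/w_r)$ is a
polynomial. Let $m$ be an integer variable commuting with all other variables.
For $i=1,\dots,r$ take $W_i=W_i^*$, a projection $E_i$, and variables
$V_i,V_i'$. Require that variables with different indices, and their adjoints,
commute. For each index impose
\begin{gather*}
V^*V+V'^*V'=1,\qquad VV^*=V'V'^*=1-E,\qquad WE=E,\\
WV(1+W)=VW,\qquad WV'(1+W)=V'W .
\end{gather*}
With one further variable $Y$, impose finally
\begin{equation}\label{slack}
\tilde\Gamma(t,m,W_1,\dots,W_r)^2=(W_1\cdots W_r)^{2q}+Y^*Y .
\end{equation}

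Consider a solution in which $m$ is a number. If a projection $e$ commutes with
the variables of index $i$, then
\[
\tau(e)=\tau(eV_iV_i^*)+\tau(eV_i'V_i'^*)=2\tau\bigl(e(1-E_i)\bigr),
\]
so $\tau(eE_i)=\tau(e)/2$. Hence $E_1\cdots E_r\ne0$, and $(1,\dots,1)$ is a
joint eigenvalue of the $W_i$. Suppose that $\xi$ is a joint eigenvector with
$W_i\xi=\xi/k$. At least one of $V_i\xi$ and $V_i'\xi$ is non-zero. It is a
joint eigenvector in which $1/k$ has been replaced by $1/(k+1)$ and the other
eigenvalues are unchanged. Every $(1/k_1,\dots,1/k_r)$ is therefore a joint
eigenvalue. So the algebra has infinite dimension, and \eqref{slack}, evaluated
on these eigenvectors, gives \eqref{gamma}.

Conversely, assume \eqref{gamma}. In the hyperfinite II$_1$ factor choose
orthogonal projections $G_k$ of trace $2^{-k}$, $k\ge1$, and put
$W=\sum_kG_k/k$ and $E=G_1$. Divide each $G_k$ into two projections of equal
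trace. Let $V$ map the first of them isometrically onto $G_{k+1}$, and let $V'$
do the same for the second. The relations for one index then hold. Take the
tensor product of $r$ copies. Since $\Gamma^2\ge1$ at all the arguments in
question, a positive square root $Y$ solves \eqref{slack}.
\end{proof}

For the third level I need a result on games. A {\em synchronous game}
specifies finite sets of questions $x$ and answers $a$, and a list of forbidden
combinations $(x,a,y,b)$. A {\em perfect strategy} in a tracial algebra
consists of projections $E^x_a$ with $\sum_aE^x_a=1$ and with $E^x_aE^y_b=0$
for every forbidden combination. An embeddable perfect strategy exists exactly
if the quantum value of the game is $1$ (\textsc{Kim} {\em et al.}~2018). The
main theorem of \textsc{Mousavi} {\em et al.} (2022), which is proved for
synchronous games and builds on \textsc{Ji} {\em et al.} (2020), can therefore
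be stated as follows.
\begin{quote}
From every $\Pi_2$ sentence one can compute a synchronous game that has an
embeddable perfect strategy if and only if the sentence is true.
\end{quote}
The existence of a perfect strategy in an arbitrary tracial algebra is, by
contrast, a $\Pi_1$ property (\textsc{Paulsen} {\em et al.}~2016,
\textsc{Navascu\'es} {\em et al.}~2008). Since $\Pi_1\ne\Pi_2$, some game
$\mathcal G_0$ has a perfect strategy but no embeddable one. These games have
no bound on their size. The next lemma fits infinitely many of them into one
system.

\begin{lemma}\label{L4}
For every $\Sigma_3$ set $C_3$ there is a system that has a solution for every
$n$, and an embeddable solution exactly if $n\in C_3$.
\end{lemma}

\begin{proof}
Write $n\in C_3$ as ``$\sigma(n,m)$ for some $m$'', with $\Pi_2$ sentences
$\sigma(n,m)$. Put $\mathcal G(n,0)=\mathcal G_0$, and let $\mathcal G(n,m+1)$
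be the game computed from $\sigma(n,m)$.

The conditions for a perfect strategy can be rewritten, with auxiliary
projections in the same algebra, as equations saying that three projections add
up to $1$. Indeed, $O+O+D=1$ forces $O=0$, and $D+O+O=1$ then says $D=1$.
Orthogonality of $E$ and $E'$ is expressed by $E+E'+D=1$. The relation
$E+E'=E''$ is expressed by the same equation together with $D+E''+O=1$, and
longer sums are formed step by step. After repeating equations or adding unused
projections, $\mathcal G(n,m)$ takes the form
\begin{equation}\label{triples}
D_{\pi_1(k)}+D_{\pi_2(k)}+D_{\pi_3(k)}=1,\qquad k=0,\dots,\ell,
\end{equation}
for projections $D_0,\dots,D_\ell$. The number $\ell$ and the maps $\pi_s$ are
computable from $(n,m)$. By DPRM there is a polynomial $\Theta$ such that
$\Theta(n,m,\ell,k,f_1,f_2,f_3,z)=0$ has a solution $z\in\N^r$ exactly if
$\ell$ is this number, $k\le\ell$, and $f_s=\pi_s(k)$ for $s=1,2,3$.

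Let $m$ and $L$ be integer variables commuting with all other variables, and
let $(A,S)$ be the ladder of $L$. Let $\Phi_1,\Phi_2,\Phi_3,Z_1,\dots,Z_r$ be
integer variables commuting with each other and with $A$. Take also a
projection $D$ commuting with $A$, and variables $R,B_1,B_2,B_3$. The system is
\begin{gather}
\Theta(t,m,L,A,\Phi_1,\Phi_2,\Phi_3,Z)=0,\label{u1}\\
R(1-S^*)=1-SS^*,\label{u2}\\
AB_s=B_s\Phi_s,\qquad RB_s=R\qquad(s=1,2,3),\label{u3}\\
RD(B_1+B_2+B_3)=R.\label{u4}
\end{gather}
In a solution we may assume that $m$ and $L=\ell$ are numbers, so that the
algebra is $M_{\ell+1}(\cN)$ with $A,S$ as in \eqref{standard}. On joint
eigenspaces, \eqref{u1} says that $\ell$ has the correct value and that
$\Phi_s=\pi_s(A)$. Since $S^*$ is nilpotent, \eqref{u2} has the unique solution
$R=\sum_k\ket0\bra k$. By the first equation in \eqref{u3}, column $k$ of $B_s$
vanishes outside row $\pi_s(k)$. By the second, its remaining entry is $1$.
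Finally, $D$ is diagonal with projections $D_k\in\cN$ as entries, and the
$(0,k)$ entry of \eqref{u4} is precisely \eqref{triples}.

Conversely, given a solution of \eqref{triples} in $\cN$, define the variables
in $M_{\ell+1}(\cN)$ by these formulae. For the $Z_i$ take functions of $A$
that select a witness $z$ for each $k$, and supply the remaining ladders.

The system thus has a solution, or an embeddable solution, exactly if some
$\mathcal G(n,m)$ has a perfect strategy of the same kind. The choice of the
games gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Join the systems of Lemmas \ref{L3} and \ref{L4}, keeping their variables
separate. Their solutions can be combined by a tensor product. The joint system
therefore has a solution exactly for $n\in C_2$, an embeddable one exactly for
$n\in C_2\cap C_3=C_3$, and never a finite-dimensional one.

Now add the variables of Lemma \ref{L2} and a projection $e$ commuting with all
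variables.\footnote{This is an algebraic form of the disjunction of games used
by \textsc{Man\v cinska} and \textsc{Schmidt} (2023).} Multiply the equations
of Lemma \ref{L2} by $e$ and those of the joint system by $1-e$. A solution of
the resulting system solves one of the two parts in a corner. A solution of
either part extends to it, with $e=1$ or $e=0$. Since
$C_1\subseteq C_3\subseteq C_2$, the proposition follows.
\end{proof}

\section{The role of hidden gauge fields}

We now construct a theory whose rivals are the solutions of a given system. The
candidate itself will correspond to a trivial solution, which must therefore be
adjoined. I do this by attaching a scale to all variables and letting the
trivial solution be the point where the scale vanishes. The same step removes
the difficulty that the variables have no prescribed norm.

\begin{lemma}\label{L5}
For every system there are unitary variables $u_1,\dots,u_k$ and finitely many
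relations
\begin{equation}\label{rel}
\sum_lc_l(t)\,w_l(u)=0,\qquad c_l\in\Z[t],\qquad \sum_lc_l=0,
\end{equation}
where the $w_l$ are words in the $u_j^{\pm1}$, with the following property.
Call a solution of \eqref{rel} trivial if all $u_j=1$. For each $t=n$, a
solution of the system in $\cM$ yields a non-trivial solution of \eqref{rel} in
$\cM$. A non-trivial solution of \eqref{rel} in $\cM$ yields a solution of the
system in a corner of $\cM$.
\end{lemma}

\begin{proof}
Write $\lambda(u)=(1-u)^*(1-u)=2-u-u^{-1}$. Take three unitaries $a_j,b_j,g_j$
for each variable $X_j$ of the system, and one further unitary $g_0$. Let $y$
be the sum of $\lambda(u)$ over all these unitaries, and put
\[
x_j=\lambda(a_j)-\lambda(b_j)+g_j-g_j^{-1}.
\]
Require $y$ to commute with all the unitaries. For each equation $f=0$ of the
system, of degree $q$ in the variables, impose $y^{2q+1}f(x/y^2)=0$. This means
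that $X_j$ is replaced by $x_j$ and that each monomial of degree $i$ is
multiplied by $y^{2(q-i)+1}$. The trivial solution has $y=0$ and satisfies all
these relations, so they have the form \eqref{rel}.

In a non-trivial solution $y\ne0$. For some $\eta>0$, the spectral projection
of $y$ for $[\eta,\infty)$ is then non-zero, and it commutes with all the
unitaries. In its corner $y$ is invertible, and $X_j=x_jy^{-2}$ solves the
system.

Conversely, let the $X_j$ solve the system, and let $\eta>0$ be small. By
functional calculus, choose $a_j$ and $b_j$ such that $\lambda(a_j)$ and
$\lambda(b_j)$ are the positive and negative parts of
$\eta^2\operatorname{Re}X_j$. Put
\[
g_j=\exp\bigl(\mathrm i\arcsin(\tfrac12\eta^2\operatorname{Im}X_j)\bigr).
\]
Then $x_j=\eta^2X_j$. The contributions of these unitaries to $y$ have norm
$O(\eta^2)$, so $g_0$ can be chosen to make $y=\eta$. This is a non-trivial
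solution.
\end{proof}

It remains to hide the unitaries behind a table. That this is possible is the
theorem of \textsc{Chen} and \textsc{Zhao} (2026) mentioned above. They, too,
express relations by the orthogonality of projections. I need a version with
integer vectors that depend polynomially on $t$, and I give a full proof in the
language of lattice gauge theory. The basis states at each site will be the
vertices of a finite simplicial complex $K$, and the $u_j$ will be the
holonomies of a flat gauge field on $K$.

Begin with $k$ hollow triangles that share one vertex $o$, the $j$-th having
the vertices $o,\alpha_j,\beta_j$. Call these vertices {\em old}. A word in the
$u_j^{\pm1}$ is spelled by a closed walk from $o$, with
$o\to\alpha_j\to\beta_j\to o$ standing for $u_j$. For the empty word use
$o\to\alpha_1\to o$.

For each relation \eqref{rel}, add the following {\em new} vertices and edges.
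Take a {\em tree} with a root $h$ and, for each $l$, a path from $h$ to a leaf
$s_l$. These paths meet only in $h$, and the $l$-th is as long as the walk
spelling $w_l$. Join a further vertex $h'$ to all the $s_l$, and call this the
{\em star} of the relation. Define a map $\rho$ which fixes the old vertices,
sends the $l$-th path onto its walk, and sends $h'$ to $o$. For every new edge
$\{a,b\}$, add the simplex $\{a,b,\rho(a),\rho(b)\}$ with all its faces. The
result is $K$. Let $d$ be its number of vertices. Note that the only edges
between new vertices are those of the trees and stars.

A {\em gauge field} assigns unitaries $U_{ab}=U_{ba}^*$ to the edges, with the
convention $U_{aa}=1$. It is {\em flat} if $U_{ab}U_{bc}=U_{ac}$ on every
triangle of $K$. The edges $\{o,\alpha_j\}$, $\{o,\beta_j\}$ and, for new $a$,
$\{a,\rho(a)\}$ form a spanning tree of $K$. I call the field {\em normalized}
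if it equals $1$ on these edges. For a normalized flat field, flatness on the
added simplices gives
\begin{equation}\label{pull}
U_{ab}=U_{a\rho(a)}U_{\rho(a)\rho(b)}U_{\rho(b)b}=U_{\rho(a)\rho(b)} .
\end{equation}
Conversely, \eqref{pull} defines a normalized flat field for any choice of the
unitaries $u_j=U_{\alpha_j\beta_j}$, because $\rho$ maps every simplex into an
edge. The product of the field along the $l$-th path is $w_l(u)$, and
$U_{s_lh'}=1$.

Let $\delta_a$ be the basis vector belonging to the vertex $a$. The family
$T(n)$ is defined by the following vectors $v_x$, each with a set $K_x$ of
vertices that carries it:
\begin{enumerate}
\item $\delta_a$ for each vertex, carried by that vertex;
\item $\delta_a-\delta_b$ and $\delta_a-2\delta_b$ for each edge, in either
orientation, carried by that edge;
\item $\delta_a+\delta_b+\delta_c$ for each triangle, carried by that triangle;
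\item for each relation, the sum of the $\delta_a$ over its tree, carried by
the tree;
\item for each relation, $\delta_{h'}+\sum_lc_l(t)\delta_{s_l}$, carried by its
star, and the vectors $c_l(t)\delta_{h'}-\delta_{s_l}$, carried by the edges
$\{h',s_l\}$.
\end{enumerate}
None of these vectors vanishes for any $t$, and neither $d$ nor their number
$N$ depends on $t$.

Each $K_x$ spans a simplex or a tree in $K$. A flat field with values in a
tracial algebra $\cN$ therefore defines an unambiguous parallel transport
$U^x_{ab}$ inside $K_x$. Choose $r\in K_x$, and define the {\em twisted
projection} $P_x\in M_d(\cN)$ by
\begin{equation}\label{twist}
P_x=\xi_x\xi_x^*,\qquad
\xi_x=\frac1{|v_x|}\sum_{a\in K_x}v_x(a)\,\ket a\otimes U^x_{ar}.
\end{equation}
It does not depend on $r$ and has trace $1/d$.

Projections $P_x$ in any tracial algebra $\cM$ define a theory. Its Hilbert
space is $L^2(\cM,\tau)$, its state is $\psi=1$, and $P_x$ and $Q_x$ act as
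left and right multiplication by $P_x$. Its moments are
\begin{equation}\label{mom}
\langle w(P)\,w'(Q)\rangle=\tau\bigl(w(P)\,\overleftarrow{w'}(P)\bigr),
\end{equation}
where the arrow reverses a word. The $p_x\in M_d$ give $T(n)$ in this way. I
write $T(n,u)$ for the theory given by the twisted projections of the
normalized flat field with holonomies $u$.

\begin{lemma}\label{L6}
If $u$ solves \eqref{rel} at $t=n$ in $\cN$, then $T(n,u)$ has the table of
$T(n)$. It has the moments of $T(n)$ exactly if $u$ is trivial. It is finite if
$\cN$ is finite-dimensional, and its moments are limits of moments of finite
theories if $\cN$ is embeddable.
\end{lemma}

\begin{proof}
We have $\tau(P_xP_y)=d^{-1}\tau_{\cN}(|\xi_x^*\xi_y|^2)$. If $K_x$ and $K_y$
are disjoint, this vanishes, as does $\tr(p_xp_y)$. If their intersection spans
a connected subcomplex, the two parallel transports agree on it. Choosing $r$
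in the intersection gives $\xi_x^*\xi_y=v_x\cdot v_y/(|v_x||v_y|)$, and again
$\tau(P_xP_y)=\tr(p_xp_y)$. A non-empty subset of a simplex is connected, and
trees and stars of different relations are disjoint. The only remaining case is
thus that of the tree and the star of one relation. With the base points $h$
and $h'$ we then get
\begin{equation}\label{orth}
|v_x||v_y|\;\xi_x^*\xi_y=\sum_lc_l(n)\,w_l(u).
\end{equation}
This vanishes, and so does $v_x\cdot v_y=\sum_lc_l(n)$. The tables therefore
agree.\footnote{The calculation holds for every trace on $\cN$. Together with
Lemma \ref{L7}, this shows that the table is an extreme point of the set of
quantum tables, as in the construction of Chen and Zhao. For such tables the
formulation of self-testing by moments agrees with the customary one by local
isometries; see the papers cited in Section~1. This agreement is not used in
the proofs.}

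If $u$ is trivial, then $P_x=p_x\otimes1$ and all moments agree. In general,
labelling projections by their vectors,
\[
-2P_{\delta_a}P_{\delta_a-\delta_b}P_{\delta_b}=\ket a\bra b\otimes U_{ab}.
\]
The product of these operators around the $j$-th old triangle has trace
$\tau_\cN(u_j)/d$. This Wilson loop equals $1/d$ only if $u_j=1$, since the
trace is faithful.

The statement about finite dimension is clear. If $\cN$ is embeddable, so is
$M_d(\cN)$. Projections in an ultraproduct lift to sequences of projection
matrices. These define finite theories whose moments \eqref{mom} converge to
those of $T(n,u)$ along the ultrafilter, and hence along a sequence.
\end{proof}

The converse says that there are no other rivals.

\begin{lemma}\label{L7}
Every theory with the table of $T(n)$ has the moments of some $T(n,u)$, where
$u$ solves \eqref{rel} at $t=n$ in a tracial algebra $\cN$. If the theory is
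finite, $\cN$ can be taken finite-dimensional. If its moments are limits of
moments of finite theories, $\cN$ can be taken embeddable.
\end{lemma}

\begin{proof}
{\em The trace.} This step is standard (\textsc{Paulsen} {\em et al.}~2016).
Since $\langle P_x\rangle=\langle Q_x\rangle=\langle P_xQ_x\rangle$,
\[
\|(P_x-Q_x)\psi\|^2+\langle P_x-P_x^2\rangle+\langle Q_x-Q_x^2\rangle=0 .
\]
All three terms are non-negative, so all vanish. For a word $w$ in the $P$'s it
follows that
$\langle wP_x\rangle=\langle wQ_x\rangle=\langle Q_xw\rangle=\langle P_xw\rangle$.
The state is thus a trace $\tau$ on the algebra of the $P$'s, and \eqref{mom}
holds. Let $\cM$ be the tracial algebra generated in its GNS representation.
There the $P_x$ are projections, because $\tau(P_x-P_x^2)=0$. If the theory is
finite, $\cM$ is finite-dimensional.

Suppose that the moments are limits of moments of finite theories. Let $\cA$ be
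the universal unital $C^*$-algebra of $N$ positive contractions. Every finite
theory defines a state on $\cA\otimes_{\min}\cA^{\rm op}$. By \eqref{mom}, the
limit of these states is $a\otimes b^{\rm op}\mapsto\tau(ab)$. Kirchberg's
theorem (\textsc{Brown} and \textsc{Ozawa}~2008, Theorem 6.2.7) says that this
functional is continuous for the minimal norm exactly if there are unital
completely positive maps from $\cA$ to matrix algebras that asymptotically
preserve the trace and are asymptotically multiplicative in the normalized
Hilbert--Schmidt norm. Such maps embed $\cM$ in an ultraproduct.

{\em Linear relations.} The table determines the trace of the square of every
real linear combination of $1$ and the $P_x$. Since $\tau$ is faithful, every
real linear relation among $1$ and the $p_x$ holds among $1$ and the $P_x$.
Likewise, $p_xp_y=0$ implies $P_xP_y=0$. Hence the $E_a=P_{\delta_a}$ are
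orthogonal projections with sum $1$, and $P_x\le\sum_{a\in K_x}E_a$.

{\em Edges.} For an edge $\{a,b\}$ put $I=E_a+E_b$, $Z=E_a-E_b$, and
$H=I-2P_{\delta_a-\delta_b}$. Then $Z^2=H^2=I$. The linear relation
\[
I-2P_{\delta_a-2\delta_b}=\tfrac15(3Z+4H)
\]
holds for the $p_x$ and therefore here. Squaring it gives $ZH+HZ=0$. So
$H=e_{ab}+e_{ab}^*$, where $e_{ab}=E_aHE_b$ is a partial isometry from $E_b$
onto $E_a$. The partial isometries along the spanning tree of $K$ identify
$\cM$ with $M_d(\cN)$, where $\cN=E_o\cM E_o$. In this identification
$E_a=\ket a\bra a\otimes1$ and $e_{ab}=\ket a\bra b\otimes U_{ab}$ for a
normalized gauge field $U$. A projection $p_x$ carried by an edge is a real
linear combination of the three matrices corresponding to $E_a,E_b,H$. The
corresponding $P_x$ therefore has the form \eqref{twist}.

{\em Triangles, trees, and stars.} Let $v_x$ be one of the remaining vectors.
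Choose a rooted spanning tree of $K_x$, with root $r=h$ for a tree, $r=h'$ for
a star, and any vertex as the root $r$ of a triangle. If $b$ is a child of $a$,
then $v_x(a)=1$. The vector $v_x(b)\delta_a-\delta_b$ is on our list and is
orthogonal to $v_x$. Its projection is already known, and its orthogonality to
$P_x$ reads
\begin{equation}\label{step}
\bra bP_x=v_x(b)\,U_{ba}\bra aP_x .
\end{equation}
By induction from the root, the range of $P_x$ lies in the range of the column
$\xi_x$ of \eqref{twist}, formed with the transport along the chosen tree. Both
$P_x$ and $\xi_x\xi_x^*$ have trace $1/d$, so they are equal.

For a triangle $\{r,b,c\}$, equation \eqref{step} also holds on the third edge
and gives $U_{cr}=U_{cb}U_{br}$. So $U$ is flat, and it is the field
\eqref{pull} for some unitaries $u_j$. Finally, the projections of the tree and
the star of a relation are orthogonal, as they are in $T(n)$. By \eqref{orth},
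$u$ solves \eqref{rel}.
\end{proof}

Lemmas \ref{L5}, \ref{L6}, and \ref{L7}, together with the criterion $(*)$,
give the desired translation.

\begin{proposition}\label{P2}
For every system there is a one-parameter family such that $T(n)$ is finitely
final, rigid, or final exactly if the system has, at $t=n$, no
finite-dimensional solution, no embeddable solution, or no solution,
respectively.
\end{proposition}

\section{Would a finite world let us recognize the final theory?}

There is one circumstance in which the answer is yes, namely if we know a
{\em numerical} bound on the size of the world. This observation also leads to
upper bounds on the difficulty of the three problems.

\begin{lemma}\label{L8}
Fix a one-parameter family. Given $n$ and $D$, one can decide whether every
theory of dimension at most $D$ with the table of $T(n)$ has the moments of
$T(n)$. The sets of $n$ for which $T(n)$ is finitely final, final, and rigid
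are $\Pi_1$, $\Pi_2$, and $\Pi_3$, respectively.
\end{lemma}

\begin{proof}
The difference between the moments of $T(n)$ and those of a theory of dimension
at most $D$ is a matrix element of $w$ in the direct sum of the two theories.
This sum has dimension at most $D+d^2$. The spans of the vectors obtained from
a given vector by words of increasing length are stationary from length $D+d^2$
on. Agreement of the moments up to this length therefore implies agreement of
all moments. The question is thus a first-order statement about finitely many
real numbers, and such statements are decidable (\textsc{Tarski}~1951). Finite
finality asserts it for all $D$ and is $\Pi_1$.

Rigidity says that for all $w$ and $j$ there is an $i$ such that, for all $D$,
every theory of dimension at most $D$ with table within $1/i$ gives
$\langle w\rangle$ within $1/j$. The last condition is again decidable, so
rigidity is $\Pi_3$.

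For finality I use the hierarchy of \textsc{Navascu\'es} {\em et al.} (2008).
Consider polynomials in self-adjoint letters $P_x,Q_y$, with the $P$'s
commuting with the $Q$'s. A {\em functional of level $\ell$} is a Hermitian
linear functional $\Lambda$ on the polynomials of degree at most $2\ell+2$ that
has $\Lambda(1)=1$, reproduces the table, and obeys
\[
\Lambda(f^*f)\ge0\quad(\deg f\le\ell+1),\qquad
\Lambda\bigl(f^*(X-X^2)f\bigr)\ge0\quad(\deg f\le\ell)
\]
for every letter $X$. Since $1-X^2=2(X-X^2)+(1-X)^2$, it has $|\Lambda(w)|\le1$
for words of length at most $\ell$. Functionals of increasing level therefore
have a pointwise convergent subsequence, and the GNS construction turns the
limit into a theory with the given table. Every such theory, in turn, gives
functionals of all levels. Hence $T(n)$ is final exactly if, for all $w$ and
$j$, there is an $\ell$, at least the length of $w$, such that every functional
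of level $\ell$ gives the moment of $w$ to within $1/j$. By Tarski's theorem
this is a $\Pi_2$ condition.
\end{proof}

We have now met two kinds of restriction: the implications between the three
notions, and these upper bounds. The main result is that there are no others.

\begin{theorem}
Let $F_1,F_2,F_3\subseteq\N$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] There is a one-parameter family, with fixed $d$ and $N$, such
that $T(n)$ is finitely final exactly for $n\in F_1$, final exactly for
$n\in F_2$, and rigid exactly for $n\in F_3$.
\item[\rm(ii)] $F_2\subseteq F_3\subseteq F_1$, and $F_j$ is $\Pi_j$ for
$j=1,2,3$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) follows from $(*)$ and Lemma \ref{L8}. Given (ii), apply
Proposition \ref{P1} to the complements $C_j=\N\setminus F_j$, and then apply
Proposition \ref{P2} to the resulting system.
\end{proof}

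\begin{corollary}\label{C1}
There is a single one-parameter family in which finite finality is
$\Pi_1$-complete, finality is $\Pi_2$-complete, and rigidity is
$\Pi_3$-complete.
\end{corollary}

\begin{proof}
Let $J_j$ be $\Pi_j$-complete, with $J_1$ the set of programs that never halt.
Put $3k$ into all three sets if $k\in J_1$, and into none otherwise. Put $3k+1$
into $F_1$ and $F_3$ always, and into $F_2$ if $k\in J_2$. Put $3k+2$ into
$F_1$ always, into $F_2$ never, and into $F_3$ if $k\in J_3$. Then (ii) holds,
and $J_j$ reduces to $F_j$.
\end{proof}

In the language of quantum information, ordinary, commuting-operator, and
robust self-testing are thus complete for the first three levels of the
hierarchy, already in one Bell scenario and in one dimension. Lemma \ref{L8}
shows, moreover, that no computable function of $n$ bounds the dimension of the
smallest inequivalent finite rival, when there is one. G\"odel's form of
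undecidability follows as well.

\begin{corollary}\label{C2}
Let $\mathsf S$ be a consistent, recursively axiomatized system containing
Peano arithmetic. From its axioms one can compute a coupling $n$ in the family
of Corollary \ref{C1} such that $T(n)$ is final, and hence rigid and finitely
final, although $\mathsf S$ cannot prove even that it is finitely final.
\end{corollary}

\begin{proof}
By Kleene's recursion theorem there is a program $k$ that searches for a proof
in $\mathsf S$ of the $\Pi_1$ sentence ``$T(3k)$ is finitely final'' and halts
when it finds one. If it halted, the sentence would be false. Every false
$\Pi_1$ sentence is refutable in $\mathsf S$, so $\mathsf S$ would be
inconsistent. Thus the program never halts, no such proof exists, and
$3k\in F_2$.
\end{proof}

Kiefer's distinction between finite and infinite worlds survives in a different
form. Among finite rivals, we can accept $T(n)$ provisionally, search through
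the dimensions, and withdraw it if a rival turns up. We shall be right from
some moment on, although we may never know that this moment has come. Learning
theory calls this a decision in the limit (\textsc{Kelly}~1996). By
Shoenfield's limit lemma, a set can be decided in the limit exactly if it is
both $\Sigma_2$ and $\Pi_2$ (\textsc{Soare}~1987). Corollary \ref{C1} therefore
rules out even this kind of success once infinite rivals are admitted, and it
rules it out for rigidity too. For the couplings $3k+1$ it does not help to
know in advance that the candidate is finitely final and rigid.

The continuum hypothesis has no part in this. By Lemma \ref{L8} all three
properties are arithmetical. The constructions of G\"odel and Cohen leave the
natural numbers unchanged, so adding the hypothesis or its negation to ZFC
settles no case that ZFC leaves open.

The scope of these results should be kept in mind. They concern the definition
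of finality given in Section~1, in which the rivals are local quantum theories
and the evidence is a finite table. The candidates contain no gravity, and I
make no claim about any particular proposal for a unified theory. Their
dimension $d$ is determined by the Diophantine polynomials used in Section~2,
and I have not tried to evaluate or minimize it. The construction shows that no
general test of finality exists for any class of candidates that includes these
simple ones.

My conclusion is that discreteness and finiteness do not make finality
decidable. A known numerical bound on the dimension does. If we know only that
the world is finite, the question is exactly as hard as the halting problem.
Admitting infinitely many degrees of freedom raises it by one level of the
arithmetical hierarchy, and asking for rigidity raises it by two.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
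\setlength{\itemsep}{1pt}\setlength{\parsep}{0pt}}
\item \textsc{Ben-Ya'acov}, U. (2019). G\"odel's incompleteness theorem and
universal physics theories. arXiv:1906.02724.
\item \textsc{Bridson}, M.~R. and \textsc{Wilton}, H. (2015). The triviality
problem for profinite completions. {\em Invent. Math.} {\bf 202}, 839.
\item \textsc{Brown}, N.~P. and \textsc{Ozawa}, N. (2008).
{\em $C^*$-Algebras and Finite-Dimensional Approximations}. American
Mathematical Society.
\item \textsc{Chen}, R. and \textsc{Zhao}, Y. (2026). A non-robust quantum
correlation self-test. arXiv:2609.25117.
\item \textsc{Cubitt}, T.~S., \textsc{P\'erez-Garc\'ia}, D., and \textsc{Wolf},
M.~M. (2015). Undecidability of the spectral gap. {\em Nature} {\bf 528}, 207.
\item \textsc{Douglas}, S. and \textsc{Mghirbi}, N. (2026). A trace costs one
quantifier: the exact complexity of perfect play in nonlocal games.
arXiv:2611.10481.
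\item \textsc{Faizal}, M., \textsc{Krauss}, L.~M., \textsc{Shabir}, A., and
\textsc{Marino}, F. (2025). Consequences of undecidability in physics on the
theory of everything. arXiv:2507.22950.
\item \textsc{Fu}, H., \textsc{Miller}, C.~A., and \textsc{Slofstra}, W.
(2021). The membership problem for constant-sized quantum correlations is
undecidable. arXiv:2101.11087.
\item \textsc{Geroch}, R. and \textsc{Hartle}, J.~B. (1986). Computability and
physical theories. {\em Found. Phys.} {\bf 16}, 533.
\item \textsc{Ji}, Z., \textsc{Natarajan}, A., \textsc{Vidick}, T.,
\textsc{Wright}, J., and \textsc{Yuen}, H. (2020). MIP$^*$=RE.
arXiv:2001.04383.
\item \textsc{Kar}, P.~N. (2025). Robust self-testing for synchronous
correlations and games. arXiv:2503.23500.
\item \textsc{Kelly}, K.~T. (1996). {\em The Logic of Reliable Inquiry}. Oxford
University Press.
\item \textsc{Kiefer}, C. (2023). G\"odel's undecidability theorems and the
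search for a theory of everything. arXiv:2305.07331.
\item \textsc{Kieu}, T.~D. (2001). A reformulation of Hilbert's tenth problem
through quantum mechanics. arXiv:quant-ph/0111063.
\item \textsc{Kim}, S.-J., \textsc{Paulsen}, V., and \textsc{Schafhauser}, C.
(2018). A synchronous game for binary constraint systems. {\em J. Math. Phys.}
{\bf 59}, 032201.
\item \textsc{Lloyd}, S. (2013). Uncomputability and physical law.
arXiv:1312.4456.
\item \textsc{Man\v cinska}, L. and \textsc{Schmidt}, S. (2023).
Counterexamples in self-testing. {\em Quantum} {\bf 7}, 1051.
\item \textsc{Matiyasevich}, Yu.~V. (1993). {\em Hilbert's Tenth Problem}. MIT
Press.
\item \textsc{Mayers}, D. and \textsc{Yao}, A. (2004). Self testing quantum
apparatus. {\em Quantum Inf. Comput.} {\bf 4}, 273.
\item \textsc{Mousavi}, H., \textsc{Nezhadi}, S.~S., and \textsc{Yuen}, H.
(2022). Nonlocal games, compression theorems, and the arithmetical hierarchy.
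{\em Proc. 54th ACM Symposium on Theory of Computing}; arXiv:2110.04651.
\item \textsc{Navascu\'es}, M., \textsc{Pironio}, S., and \textsc{Ac\'in}, A.
(2008). A convergent hierarchy of semidefinite programs characterizing the set
of quantum correlations. {\em New J. Phys.} {\bf 10}, 073013.
\item \textsc{Paddock}, C., \textsc{Slofstra}, W., \textsc{Zhao}, Y., and
\textsc{Zhou}, Y. (2024). An operator-algebraic formulation of self-testing.
{\em Ann. Henri Poincar\'e} {\bf 25}; arXiv:2301.11291.
\item \textsc{Paulsen}, V.~I., \textsc{Severini}, S., \textsc{Stahlke}, D.,
\textsc{Todorov}, I.~G., and \textsc{Winter}, A. (2016). Estimating quantum
chromatic numbers. {\em J. Funct. Anal.} {\bf 270}, 2188.
\item \textsc{Seelig}, C., ed. (1956). {\em Helle Zeit -- Dunkle Zeit}. Europa
Verlag.
\item \textsc{Slofstra}, W. (2019). The set of quantum correlations is not
closed. {\em Forum Math. Pi} {\bf 7}, e1.
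\item \textsc{Soare}, R.~I. (1987). {\em Recursively Enumerable Sets and
Degrees}. Springer.
\item \textsc{Tachikawa}, Y. (2023). Undecidable problems in quantum field
theory. {\em Int. J. Theor. Phys.} {\bf 62}; arXiv:2203.16689.
\item \textsc{Tarski}, A. (1951). {\em A Decision Method for Elementary Algebra
and Geometry}. University of California Press.
\item \textsc{Weinberg}, S. (1993). {\em Dreams of a Final Theory}. Hutchinson
Radius.
\item \textsc{Zhao}, Y. (2024). Robust self-testing for nonlocal games with
robust game algebras. arXiv:2411.03259.
\end{list}
}

\end{document}
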